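\documentclass[article,amsmath,amssymb]{revtex4}

\begin{document}

\title{Reggeization in $qq'$ Back-Angle Scattering\\ at Next-to-Next-to-Leading Logarithmic Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even-signature, color-singlet amplitude of massless $qq'$ backward
scattering is resummed through the three towers $\alpha_s^n\ln^{2n}s$,
$\alpha_s^n\ln^{2n-1}s$ and $\alpha_s^n\ln^{2n-2}s$, with running coupling
and for any number of colors and flavors. At large $N_c$ the result is a
closed expression in Bessel and hyperbolic functions. At finite $N_c$ one
further integral appears. The derivation rests on factorization in transverse
momentum, which ties the amplitude to the non-singlet splitting function and
leaves two constants to be matched at fixed order. The result reproduces the
three highest logarithms of the two-loop QED amplitude, which is not an input,
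and predicts those of the three-loop QCD amplitude.
\end{abstract}

\maketitle

\section{Introduction}

In a high-energy flavor-exchange reaction such as $np\to pn$, a pair of quarks
scatters backwards, and the hadrons select color-singlet exchange. The energy
dependence of this quark amplitude is governed by logarithms of $s/|t|$, two
for each power of the coupling.

Gorshkov, Gribov, Lipatov and Frolov \cite{GGLF} summed these terms in QED in
1967, and Kirschner and Lipatov \cite{KL} did so in QCD. Bondarenco
\cite{Bond} recovered this double-leading-logarithmic asymptotics (DLLA) by
direct integration of the ladder, and left open the effect of single
logarithms. The equation for two Reggeized quarks \cite{Kw,Kir} and the
running-coupling trajectories of \cite{MT} contain some of that effect, but
not a complete subleading tower.

Later, Bell, B\"oer and Feldmann \cite{BBF} factorized the QED process in
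terms of light-ray operators. Delto, Penin and Tancredi \cite{DPT} recently
gave an all-order next-to-leading (NLL) result for massive leptons in QED; see
also \cite{BBFH}. We know of no complete subleading tower for the QCD
amplitude, and of no third tower in either theory. Three towers are available
for a related quantity, the non-singlet splitting function at small $x$, up to
non-planar $\zeta_2$ terms \cite{DKMV,Vel,MMS}.

Here we obtain three towers for the amplitude itself. Let
\begin{equation}
a=\frac{\alpha_s(|t|)C_F}{2\pi},\qquad b=\frac{11C_A-2n_f}{6C_F},\qquad
c=\frac{C_A}{C_F},\qquad \eta=1-\frac c2,\qquad z=2\sqrt a\,L,
\end{equation}
where $L$ is the large logarithm and $\alpha_s$ is the $\overline{\rm MS}$
coupling. The even singlet amplitude, divided by its Born value and by the
squared quark form factor (see Sec.~\ref{sec:origin}), is at fixed $z$
\begin{equation}\label{main}
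R=R_0+\sqrt a\,R_1+a\,(R_2+R_2^{\rm np})+O(a^{3/2}),
\end{equation}
with $I_\nu=I_\nu(z)$, $\zeta_2=\pi^2/6$ and
\begin{align}
R_0&=\frac{2I_1}{z},\qquad\qquad
R_1=I_1+\frac{4I_2}{z}-\frac b2\sinh z,\label{R01}\\
R_2&=\Big(3+\frac{5c}3+\frac{19b}6-6\zeta_2\Big)I_0
+12(2\zeta_2-1)\frac{I_1}{z}+24(1-\zeta_2)\frac{I_2}{z^2}\nonumber\\
&\quad+\frac{1+2b^2}4\,zI_1+\frac{5b^2}{48}\,z^2I_2
-\frac b4\,(6\cosh z+z\sinh z),\label{R2}\\
R_2^{\rm np}&=\pi^2\eta\int_0^z dz'\,I_0(z-z')\,\varphi'(z').\label{Rnp}
\end{align}
The term $R_0$ is the result of \cite{GGLF,KL,Bond}. The function $\varphi$ is
the DLLA odd-signature octet amplitude, fixed by Eq.~(\ref{octet}) below. The
term (\ref{Rnp}) vanishes at large $N_c$, since $\eta=-1/(N_c^2-1)$.

The derivation uses leading-power factorization and the usual Regge counting
of rapidity logarithms and signatures. As in \cite{KL}, these are physical
all-order arguments, not mathematical theorems. We state them in
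Secs.~\ref{sec:origin} and \ref{sec:num}. In Sec.~\ref{sec:loops} we calculate
their consequences and test them against exact results.

\section{The origin of subleading logarithms}\label{sec:origin}

Consider $q(p_1)+q'(p_2)\to q'(p_3)+q(p_4)$ with massless quarks and
$-t=-(p_1-p_3)^2=|\Delta|^2\ll s$. The Born gluon has virtuality
$u\approx-s$. We keep the leading helicity amplitude and decompose it into
$t$-channel color projectors, $M=M_0P_0+M_8P_8$, normalized so that $M_0=a$
and $M_8=\eta a$ at tree level.

Infrared poles are subtracted in the $\overline{\rm MS}$ scheme at the scale
$|t|$. The amplitude is then divided by $F^2(t)$, where $F$ is the quark
vector form factor subtracted in the same way. At large $N_c$ this is just the
ratio of the unsubtracted quantities, which is finite.

With $L_u=\ln(u/t)$ and $L_s=L_u-i\pi$, write
\begin{equation}\label{mellin}
M_0=\int\frac{d\omega}{2\pi i}\,\big[r\,\xi^++r^-\xi^-\big],\qquad
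\xi^\pm=\frac{e^{\omega L_u}\pm e^{\omega L_s}}2,\qquad
R(L)=\frac1a\int\frac{d\omega}{2\pi i}\,e^{\omega L}\,r(\omega).
\end{equation}
The even part of $M_0$ is $a[R(L_u)+R(L_s)]/2$. At large $N_c$ there is no
$s$-channel cut, so $r^-=r$ and $M_0=aR(L_u)$.

\subparagraph{\textbf{Counting.}} Give weight 1 to $\omega$ and to
$x=a/\omega$, and hence weight 2 to $a$. A term $a^{n+1}/\omega^{k+1}$ in $r$
gives $a^nL^k/k!$ in $R$ and has weight $2n-k+1$. The three towers are
therefore the terms of weight 1, 2 and 3 in $r$. Terms without a pole at
$\omega=0$ do not contribute to $R$.

\subparagraph{\textbf{Chains of hard subgraphs.}} Choose a scale $\mu$ with
$|t|\ll\mu^2\ll s$, and call a subgraph hard if its transverse momenta exceed
$\mu$. A hard subgraph that does not involve both quark lines only
renormalizes propagators and vertices.

A hard subgraph that involves both lines is attached, at leading power, by one
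quark--antiquark pair on each side. Any further gluons are longitudinal, and
Ward identities collect them into Wilson lines. This is collinear
factorization applied to each side, as in \cite{BBF}. The subgraph thus acts
as a vertex $h(\omega)\,O^+_\omega O^-_\omega$, where $O^\pm_\omega$ are the
non-singlet twist-two operators along the two light-cone directions. Boost
invariance forces their spins $\omega$ to coincide. The coefficient $h$ has
weight 1 and does not depend on $t$.

A planar graph is a strip bounded by the two quark lines. A hard subgraph
touching both lines cuts the strip, and no gluon can pass around it. Planar
graphs are therefore chains, and in Mellin space they sum to a geometric
series:
\begin{equation}\label{chain}
\bar r\equiv\Big(\frac{\mu^2}{|t|}\Big)^{\omega}r
=r_0+\frac{G_0^2\,h}{1-\Sigma h},\qquad\qquad G=\frac{G_0}{1-\Sigma h}.
\end{equation}
Here $r_0$ contains no hard vertex, $G_0=1+O(a)$ is an end of the chain, and
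$\Sigma$ is the link between two vertices. The second formula is the same sum
with an operator at one end. Up to a $t$-independent factor, $G$ is the quark
matrix element of $O_\omega$ at momentum transfer $t$, divided by $F(t)$.

All transverse momenta in $r_0$, $G_0$ and $\Sigma$ are bounded by $\mu$, so
each loop supplies at most one rapidity logarithm. The coefficient of $a^n$
then has a pole of order at most $n$ at $\omega=0$. In other words, these
three functions are \emph{power series in $\omega$ and $x$}. The double
logarithms reside in $h$.

\subparagraph{\textbf{Evolution equation.}} Let a prime denote
$\partial/\partial\ln|t|$ at fixed $\mu$, and define $K=-G'/G$. From
(\ref{chain}),
\begin{equation}\label{diff}
-\bar r\,'=-r_0'-\frac{2G_0'}{G_0}(\bar r-r_0)
-\frac{\Sigma'}{G_0^2}(\bar r-r_0)^2,\qquad
K=-\frac{G_0'}{G_0}-\frac{\Sigma'}{G_0^2}(\bar r-r_0).
\end{equation}
The unknown $h$ has dropped out, and we may now set $\mu^2=|t|$.

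We shall need these relations in $4-2\epsilon$ dimensions, for the
$\gamma^+\!\otimes\gamma^-$ component of the amplitude. There $\bar r$ carries
an extra factor $|t|^\epsilon$, and the coupling runs as $a'=-Da$ with
$D=(\epsilon a+ba^2+\dots)\,\partial_a$. Equations (\ref{diff}) become
\begin{equation}\label{ric-r}
(\omega-\epsilon+D)\,r=e_0+e_1r+e_2r^2,\qquad\qquad K=\tfrac12e_1+e_2r,
\end{equation}
where the $e_i$ are power series in $\omega$, $x$ and $\epsilon$. Eliminating
$r$ gives
\begin{gather}
(\omega-\epsilon+D)K=K^2+V+(D\ln e_2)\big(K-\tfrac12e_1\big),\label{ric-K}\\
V=e_0e_2+\tfrac12(\omega-\epsilon+D)e_1-\tfrac14e_1^2.\nonumber
\end{gather}
To find $r$ through weight 3, we need these evolution equations through
weight 4.

\section{Numerators}\label{sec:num}

\subparagraph{\textbf{Spin factors.}} Setting $\omega=0$ at fixed $x$ and $h$
selects the terms with the most rapidity logarithms. In the even singlet
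channel, for any $N_c$, they are generated by the kernel for two Reggeized
quarks, Eq.~(2.8) of \cite{Kir}. With transverse momenta written as complex
numbers, this kernel is $x\mathcal H$, where
\begin{equation}
(\mathcal H\Psi)(k)=\int\limits_{|k'|<\mu}\frac{d^2k'}{\pi|k-k'|^2}
\left\{\left[1+\frac{k^*(\Delta-k)}{k'^*(\Delta-k')}\right]\Psi(k')
-\left[\frac{k^*}{k'^*}+\frac{\Delta-k}{\Delta-k'}\right]\Psi(k)\right\}.
\end{equation}
For $\Psi=1$ the braces factorize:
\begin{equation}
\Big(1-\frac{k^*}{k'^*}\Big)\Big(1-\frac{\Delta-k}{\Delta-k'}\Big)
=\frac{|k-k'|^2}{k'^*(k'-\Delta)}.
\end{equation}
The angular average of $1/[k'^*(k'-\Delta)]$ is
$\theta(|k'|-|\Delta|)/|k'|^2$. Hence a constant is an exact eigenfunction,
\begin{equation}\label{eigen}
\mathcal H\,1=\ell\equiv\ln\frac{\mu^2}{|t|},
\end{equation}
with no dependence on $k$ and no additive constant.

Neither the end rungs of the ladder nor $h$ depend on transverse momenta. The
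source of the ladder equation is therefore the constant $g=x+h$. Attaching $h$
or an end rung to a constant produces the same integral $\ell$. Thus
$\bar r=g/(1-g\ell)$ and $-\bar r\,'=\bar r^2$, so that $e_0=e_1=0$ and
$e_2=1$ at $\omega=\epsilon=0$, to all orders in $x$.

At $a=0$ we also have $e_0=e_1=0$, while $e_2$ is some function $1/A(\omega)$.
A series in $\omega$ and $x$ that vanishes both at $\omega=0$ and at $x=0$ is
divisible by $a=\omega x$. This applies to $e_0$, $e_1$, $e_2-1/A$ and $V$. At
$\epsilon=0$ the last term in (\ref{ric-K}) then has weight 5, and
\begin{align}
V&=a\,(v_0+v_1\omega+v_2\omega^2+v_3a+v_4x+v_5x^2)
&&\text{through weight 4},\label{Vgen}\\
r&=\big[A(\omega)+\chi a\big]K+\chi'\,\frac{a^2}{\omega}+\text{regular}
&&\text{through weight 3}.\label{rK}
\end{align}
The constant $\chi$ comes from the one-gluon corrections to $\Sigma$ and
$G_0$. Both have the color factor $C_F$, so $\chi$ is a pure number,
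independent of $N_c$ and $n_f$.

For $\epsilon\ne0$, a rung projected on $\gamma^+\!\otimes\gamma^-$ acquires a
factor $1-\epsilon$ but remains constant. Through one loop we still have
$\bar r=g+g^2\ell_\epsilon$, with $g=h+(1-\epsilon)x$ and $\ell_\epsilon$ the
continued transverse integral. So $e_1$ has no term $x$ and $e_0$ has no term
$x^2$. Consequently $V$ has no term $x^2$ for any $\epsilon$.

\subparagraph{\textbf{Color factors.}} At finite $N_c$ a gluon can pass around
a hard subgraph. In the $t$ channel it is a Reggeized gluon exchanged
alongside the quark pair. It costs a factor $i\pi a$ and has odd signature.

An even amplitude then needs either a second such gluon or an odd quark pair.
Two gluons contribute to (\ref{ric-r}) at weight 5. An odd pair costs
$\xi^-/\xi^+=i\tan(\pi\omega/2)$, which gives weight 4, and any further loop
raises the weight again. The same counting shows that $K=e_1/2+e_2r$ is
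unchanged through weight 3.

The only addition to (\ref{ric-r}) is therefore one soft gluon attached to the
external legs. It is given by the one-loop soft anomalous dimension
\cite{KL,Catani}:
\begin{equation}\label{soft}
-M'\big|_{\rm soft}=-\frac{\alpha_s}{2\pi}
\Big[\mathbf T_t^2\,\frac{L_u+L_s}2+i\pi\mathbf Y\Big]M,\qquad
\mathbf Y=\mathbf T_1\!\cdot\!\mathbf T_2-\mathbf T_1\!\cdot\!\mathbf T_4 .
\end{equation}
The Fierz identity gives $\mathbf T_t^2P_0=0$, $\mathbf T_t^2P_8=N_cP_8$ and
\begin{equation}
\mathbf YP_0=\frac{P_8}{N_c},\qquad
\mathbf YP_8=2C_FP_0+\frac{N_c^2-4}{2N_c}P_8 .
\end{equation}
Let $f^\pm$ be the octet partial waves, defined as in (\ref{mellin}). Since
$i\pi\xi^-\approx-\frac12\pi^2\omega\,\xi^+$, Eq.~(\ref{soft}) adds
$\pi^2a\omega f^-$ to the right-hand sides of (\ref{ric-r}) and
(\ref{ric-K}). We absorb its Born part into $v_3$ and write the addition as
\begin{equation}\label{J}
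J=\pi^2a\,(\omega f^--\eta a).
\end{equation}
The signature-changing term was proposed in \cite{APM} as a possible source of
the non-planar $\zeta_2$ terms in the splitting function.

In (\ref{J}) the DLLA suffices. With $i\pi\xi^+\approx2\xi^-/\omega$,
Eq.~(\ref{soft}) and the quark-pair term give the octet equations of
\cite{KL}:
\begin{align}
\omega f^+&=\eta a+(f^+)^2+ca\,\partial_\omega f^+,\nonumber\\
\omega f^-&=\eta a+(f^-)^2+\frac{ca}\omega\,\partial_\omega(\omega f^-)
-\frac a\omega\big[(8-3c)f^+-4\eta K^{(0)}\big].\label{octet}
\end{align}
Here $K^{(0)}=(\omega-S)/2$, with $S=\sqrt{\omega^2-4a}$, is the DLLA singlet
amplitude. These equations fix $f^-$ recursively to all orders:
\begin{equation}\label{fminus}
f^-=\eta\Big[\frac a\omega+\frac{5c-6}2\,\frac{a^2}{\omega^3}
-(12c^2-29c+10)\frac{a^3}{\omega^5}+\dots\Big].
\end{equation}
The function $\varphi$ in (\ref{Rnp}) is defined by
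$\eta a\,\varphi(z)=\int\frac{d\omega}{2\pi i}\,e^{\omega L}f^-$.

\section{Loop integrals beyond DLLA}\label{sec:loops}

\subparagraph{\textbf{One-loop integrals.}} To find $A$, we compute $\Sigma$
at $a=0$. The spin numerator is $\vec k\cdot(\vec k-\vec\Delta)$, the
non-forward form of the factor $\vec q_\perp^{\,2}$ in \cite{Bond}. The two
vertices supply $(k^+)^{\omega-1}$ and $(k^-)^{\omega-1}$.

Combine the quark propagators with a Feynman parameter $y$, and put
$\vec l=\vec k-(1-y)\vec\Delta$ and $m^2=y(1-y)|t|$. The rapidity integral is
the Mellin convolution. The other longitudinal integral is the residue at the
double pole $2k^+k^-=l^2+m^2$. In units $\mu=1$,
\begin{equation}
\Sigma=(1-\omega)\int_0^1\!dy\int_0^1\!dl^2\,(l^2-m^2)(l^2+m^2)^{\omega-2}
=\frac{1-\omega}\omega-\frac{1+\omega}\omega\int_0^1\!dy\,m^{2\omega},
\end{equation}
up to power corrections. Since $1/A=-\Sigma'$ at $|t|=1$,
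\begin{equation}\label{A}
A(\omega)=\frac{\Gamma(2+2\omega)}{\Gamma(1+\omega)\Gamma(2+\omega)}
=1+\omega+(\zeta_2-1)\omega^2+\dots
\end{equation}

We also need the $1/\omega$ pole of the unrenormalized one-loop $G$ for
$\epsilon\ne0$. With the $\overline{\rm MS}$ measure it is
\begin{equation}
(1-\epsilon)\,x\,(\mu^2e^{\gamma_E})^\epsilon\!
\int\frac{d^{2-2\epsilon}k}{\pi^{1-\epsilon}}\,
\frac{\vec k\cdot(\vec k-\vec\Delta)}{\vec k^2(\vec k-\vec\Delta)^2}
=(1-\epsilon)\,x\,\Big(\frac{\mu^2}{|t|}\Big)^{\!\epsilon}
\Big[\frac1\epsilon+O(\epsilon)\Big].
\end{equation}
At order $a$, Eq.~(\ref{ric-K}) reads $V=\omega K$. Hence
$V=a(1-\epsilon)+\dots$ at this order.

\subparagraph{\textbf{Input from the splitting function.}} Let
$\gamma(\omega)$ be the Mellin moment of the $\overline{\rm MS}$ splitting
function $P^+_{\rm ns}$. It is the anomalous dimension of $O_\omega$, and it
does not depend on $\epsilon$. The renormalization group gives
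$K=\gamma+D\ln G_{\rm fin}$, where $G_{\rm fin}$ is the renormalized $G$ at
$\mu^2=|t|$.

Now set $\epsilon=\epsilon_*=-ba+O(a^2)$, where the coupling stops running, as
in \cite{MMS}. Then $D=0$ and $K=\gamma$. Since $\epsilon_*$ has weight 2, the
only $\epsilon$-dependent terms of $V$ that can matter are $\epsilon x$,
$\epsilon a$ and $\epsilon x^2$. Their coefficients were found above to be
$0$, $-1$ and $0$. Through weight 4,
\begin{equation}\label{gam}
\gamma\,(\omega+ba-\gamma)=V\big|_{\epsilon=0}+ba^2+J .
\end{equation}
Apart from $J$, this has the form of the generalized double-logarithmic
equation of \cite{Vel}.

In our variables, the known expansion $\gamma=\sum_na^n\gamma_n$ \cite{MVV} is
\begin{align}
\gamma_1&=\frac1\omega+\frac12+\lambda\omega+\dots,\qquad
\lambda=1-2\zeta_2,\nonumber\\
\gamma_2&=\frac1{\omega^3}+\frac{1-b}{\omega^2}+\frac\kappa\omega+\dots,\qquad
\kappa=-1-2\zeta_2+\frac{5c}3+\frac{11b}3,\label{gammas}\\
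\gamma_3&=\frac2{\omega^5}+\frac{3(1-b)}{\omega^4}
+\frac{2\kappa+2\lambda+(1-b)^2+3\zeta_2\eta(5c-6)}{\omega^3}+\dots\nonumber
\end{align}
Orders $a$ and $a^2$ of (\ref{gam}) give $v_0=1$, $v_1=\frac12$,
$v_2=\lambda$, $v_4=0$ and
\begin{equation}
v_3=\kappa-\frac14-2\lambda-\frac b2
=-\frac{13}4+2\zeta_2+\frac{5c}3+\frac{19b}6 .
\end{equation}
At order $a^3$ the left-hand side is
$3\zeta_2\eta(5c-6)/\omega^2+O(1/\omega)$. By (\ref{fminus}) this is exactly
the contribution of $J$, so $v_5=0$. In four dimensions, therefore,
\begin{equation}\label{final}
(\omega+ba^2\partial_a)K=K^2+a\Big(1+\frac\omega2+\lambda\omega^2+v_3a\Big)+J .
\end{equation}

\subparagraph{\textbf{Matching.}} Iterating (\ref{final}) and inserting the
result in (\ref{rK}), we find the coefficients of $R=\sum_na^n\mathcal R_n$:
\begin{align}
\mathcal R_1&=\frac{L^2}2+(2-b)L+\frac53(b+c)-1-\zeta_2+\chi+\chi',
\label{R1loop}\\
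\mathcal R_2&=\frac{L^4}{12}+\Big(\frac56-\frac{2b}3\Big)L^3
+\Big[1+\frac{5c}3-\frac{5b}6+b^2-3\zeta_2+\frac\chi2
+\frac32\zeta_2\eta(5c-6)\Big]L^2+O(L).\label{R2loop}
\end{align}

We compare these with the forward limit of $q\bar q\to q'\bar q'$ in
\cite{AGOT}, renormalized at the scale $|t|$. That work uses Catani's
subtraction \cite{Catani}, in which $F=1-4a+\dots$

The one-loop amplitude is contained in Eqs.~(4.17) and (4.19) of \cite{AGOT}.
In the singlet projection the direct box has color factor $C_F$. The crossed
box becomes proportional to $(-s)^{-\epsilon}-(-u)^{-\epsilon}$, so it is odd
and drops out of $r$. After division by $F^2$, the remaining terms give
\begin{equation}
\mathcal R_1=\frac{L^2+\pi^2}2+(2-b)L+\frac53(b+c).
\end{equation}
Hence $\chi+\chi'=1+4\zeta_2$.

To fix the pure number $\chi$, it suffices to take $N_c\to\infty$ and $n_f=0$,
that is, $c=2$ and $b=11/3$. The real part of the two-loop remainder is then
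$2a^2A_s$, with $A_s$ given by Eq.~(4.31) of \cite{AGOT}. Using
${\rm Li}_4(-e^L)=-L^4/24-\pi^2L^2/12+O(1)$, we obtain
\begin{equation}\label{As}
2A_s\to\frac{L^4}{12}-\frac{29}{18}L^3
+\Big(\frac{101}9-\frac{2\pi^2}3\Big)L^2+O(L).
\end{equation}
Undoing the timelike continuation $L\to L-i\pi$ adds $\pi^2L^2/2$, and
dividing by $F^2$ adds $4L^2$. The $L^2$ coefficient of $\mathcal R_2$ is thus
$137/9-\zeta_2$. Equation (\ref{R2loop}) gives $265/18-3\zeta_2+\chi/2$ for
the same coefficient, so
\begin{equation}\label{chi}
\chi=1+4\zeta_2,\qquad\chi'=0 .
\end{equation}

\subparagraph{\textbf{All-order treatment.}} Write
$K=K^{(0)}+K^{(1)}+K^{(2)}$, with terms of weight 1, 2 and 3. Since
$\omega-2K^{(0)}=S$ and $\partial_aK^{(0)}=1/S$, Eq.~(\ref{final}) gives
\begin{align}
K^{(1)}&=\frac{a\omega}{2S}-\frac{ba^2}{S^2},\nonumber\\
K^{(2)}&=\frac1S\Big[(K^{(1)})^2-ba^2\partial_aK^{(1)}
+\lambda a\omega^2+v_3a^2+J\Big]\\
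&=\frac{\lambda a\omega^2+v_3a^2+J}{S}+\frac{a^2\omega^2}{4S^3}
-b\Big(\frac{a^2\omega}{2S^2}+\frac{2a^3\omega}{S^4}\Big)
+b^2\Big(\frac{2a^3}{S^3}+\frac{5a^4}{S^5}\Big).\nonumber
\end{align}
By (\ref{rK}), (\ref{A}) and (\ref{chi}), the three towers of $r$ are
\begin{equation}
K^{(0)},\qquad K^{(1)}+\omega K^{(0)},\qquad
K^{(2)}+\omega K^{(1)}+\big[(\zeta_2-1)\omega^2+(1+4\zeta_2)a\big]K^{(0)}.
\end{equation}
The inverse transforms we need are
\begin{gather}
K^{(0)}\to\frac{2aI_1}z,\qquad
\omega K^{(0)}\to\frac{4a^{3/2}I_2}z,\qquad
\omega^2K^{(0)}\to8a^2\Big(\frac{I_1}z-\frac{3I_2}{z^2}\Big),\nonumber\\
\frac1S\to I_0,\qquad\frac\omega S\to2\sqrt a\,I_1,\qquad
\frac{\omega^2}S\to4a\Big(I_0-\frac{I_1}z\Big),\qquad
\frac{\omega^2}{S^3}\to I_0+zI_1,\qquad\frac1{S^3}\to\frac{zI_1}{4a},\\
\frac1{S^2}\to\frac{\sinh z}{2\sqrt a},\qquad\frac\omega{S^2}\to\cosh z,\qquad
\frac\omega{S^4}\to\frac{z\sinh z}{8a},\qquad
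\frac1{S^5}\to\frac{z^2I_2}{48a^2}.\nonumber
\end{gather}
Collecting terms gives (\ref{R01}) and (\ref{R2}). The product $J/S$ becomes
the convolution (\ref{Rnp}). This completes the derivation of (\ref{main}).

\subparagraph{\textbf{Checks.}} Several coefficients above were not adjusted
and agree with the exact results. They are the two highest poles of
$\gamma_3$, the term $(2-b)L$ at one loop, and the coefficient
$\frac56-\frac{22}9=-\frac{29}{18}$ of $L^3$ in (\ref{As}).

The two-loop QED amplitude \cite{BDG} tests the third tower independently.
Here $c=0$, $\eta=1$ and $b=-2n_f/3$, and our result is
\begin{equation}\label{QEDpred}
\mathcal R_2=\frac{L^4}{12}+\Big(\frac56+\frac{4n_f}9\Big)L^3
+\Big(\frac32-\frac{5\pi^2}3+\frac{5n_f}9+\frac{4n_f^2}9\Big)L^2+O(L).
\end{equation}
Three changes convert this to the real finite remainder for
$e^+e^-\to\mu^+\mu^-$ quoted in \cite{BDG}.

First, restoring $F^2$ adds $-4L^2$.

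Second, the annihilation amplitude is
$\frac12(R+R^-)|_{L-i\pi}+\frac12(R-R^-)|_L$, where $R^-$ is the transform of
$r^-$. In QED, $r^-$ obeys (\ref{octet}) with $c=0$ and $\eta=1$, so
$R^-=1-\frac32aL^2-\frac5{12}a^2L^4+\dots$ This adds $\pi^2L^2$.

Third, Catani's subtraction multiplies the amplitude by
$\exp[-a(2i\pi L+\pi^2+\dots)]$. Acting on the one-loop terms
$L^2/2+i\pi L$, this adds $-\pi^2L^2/2$.

Altogether we predict
\begin{equation}
\frac{L^4}{12}+\Big(\frac56+\frac{4n_f}9\Big)L^3
+\Big(-\frac52-\frac{7\pi^2}6+\frac{5n_f}9+\frac{4n_f^2}9\Big)L^2 .
\end{equation}
This coincides term by term with the limit $t\to0$ of Eqs.~(2.35)--(2.40) of
\cite{BDG} at $\mu^2=|t|$. The comparison tests the dependence on color and
flavor, and the $\pi^2$ term tests (\ref{Rnp}).

\section{Discussion and summary}

Equations (\ref{main})--(\ref{Rnp}) add two towers of logarithms to the even
singlet amplitude of \cite{KL,Bond}. The odd singlet amplitude is smaller by
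one logarithm and, at leading order, by a phase $i$. It enters $|M_0|^2$ at
this accuracy only through its known DLLA form \cite{KL}. The cross-section
for singlet exchange is therefore also determined through three towers. We
have not extended the octet amplitude beyond the DLLA.

The central relation is (\ref{ric-r}), which makes the amplitude an affine
function of the evolution kernel of a twist-two form factor. It extends the
DLLA identity $r=\gamma$, and is close in spirit to the relation between
scattering phases and anomalous dimensions in \cite{CHW}. The quadratic form
of (\ref{gam}) has been interpreted as the mixing of a trajectory with its
shadow \cite{Det,MMS}.

At three loops, (\ref{main}) predicts
\begin{equation}\label{3loop}
\mathcal R_3=\frac{L^6}{144}+\Big(\frac18-\frac{2b}{15}\Big)L^5
+\Big[\frac{15+10c-15\zeta_2-21b+17b^2}{24}
-\frac{\zeta_2\eta}2\,(6c^2-17c+8)\Big]L^4+O(L^3).
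\end{equation}
This can be compared with the exact massless amplitudes \cite{Caola,Cris}. We
have not made that comparison.

The NLL result of \cite{DPT} refers to massive leptons in strictly forward
kinematics. It contains a function $k$ defined by a double integral. Matching
its running-coupling part to ours gives $k=(\sinh z-2I_1)/z$ in our variable
$z$. We have checked that this reproduces the first four Taylor coefficients
tabulated there. For $m_e\ll m_\mu$, the remaining photonic part agrees with
$R_1$ through two loops. At three loops it gives $\frac7{60}L^5$, whereas
(\ref{3loop}) has $\frac18L^5$. The two amplitudes have different infrared
regulators, so this is not a direct contradiction. In our equations, however,
$\sinh z$ can arise only from the running of the coupling, while in
\cite{DPT} it is also present at $b=0$.

We can also answer the question of how single logarithms shift the Regge
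exponent. At large $N_c$ we have $J=0$, and (\ref{final}) is solved by a
Whittaker function:
\begin{equation}
K=\frac\omega2+\omega\,\partial_X\ln W_{p,q}(X),\qquad X=\frac\omega{ba},\qquad
p=\frac{1+\omega/2+\lambda\omega^2}{b\omega},\qquad q^2=\frac14-\frac{v_3}{b^2}.
\end{equation}
The Regge poles are the zeros of $W_{p,q}$. Near the turning point, $W_{p,q}$
reduces to an Airy function, whose zeros we denote by $-\sigma_n$. This gives
$\omega^2/4\approx a(1+\omega/2)-\sigma_n(ba^2)^{2/3}$, or
\begin{equation}
\omega_n(t)=2\sqrt a-\sigma_n\,b^{2/3}a^{5/6}+a+O(a^{7/6}).
\end{equation}
Terms of the first two orders were found in \cite{MT,Kir}. The third term is
the shift due to the photon-like single logarithms.

Finally, the new terms are large at moderate energies. For $N_c=n_f=3$ one has
$\mathcal R_1\approx L^2/2-1.4L+14.3$, and the double logarithm exceeds the
constant only for $L>5.3$. The onset of reggeization estimated in \cite{Bond}
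corresponds to $L\approx2$ for nucleons at $|t|\approx1~{\rm GeV}^2$. In that
range the DLLA alone is not quantitatively reliable.

\end{document}
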